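\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\bK}{{\mathbb K}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\SH}{\operatorname{\mathit{SH}}}
\newcommand{\HF}{\operatorname{\mathit{HF}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{property}[theorem]{Property}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Moving a zigzag]{Killing symplectic cohomology\\ by moving a zigzag}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Some history}
The subject of this paper is the construction of exotic Liouville structures on a given open manifold. Abouzaid and Seidel \cite{AS} showed that the symplectic cohomology of an affine variety can be made to vanish, either altogether or in prescribed characteristics, without changing its almost symplectic type. They use Lefschetz fibrations, curved $A_\infty$-algebras, and the surgery formula of Bourgeois-Ekholm-Eliashberg \cite{BEE}.

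Nowadays one obtains the first of these results by passing to a flexible Weinstein structure \cite{Mu,CE}. The difficulty then lies in showing that flexible manifolds have zero symplectic cohomology. This can be deduced from the surgery formula, or from generation of the wrapped Fukaya category by cocores \cite{CDGG,GPS}, or, following Murphy-Siegel \cite{MS}, from the $h$-principle of Eliashberg-Murphy \cite{EM}. The second result was reproved and strengthened by Lazarev-Sylvan \cite{LS}, using the localization theorem of \cite{GPS}. Each of these routes passes through a deep theorem. Our purpose is to give a proof which needs none of them.

\subsection{Results}
A smooth complex affine variety is a finite type Weinstein manifold. Hence, the following statements contain Theorems 1.1 and 1.3 of \cite{AS}.

\begin{theorem} \label{th:1}
Every finite type Weinstein manifold $X$ of dimension $2n \geq 6$ is almost symplectomorphic to a finite type Weinstein manifold $\tilde X$ such that $\SH^*(\tilde X) = 0$ for all coefficient fields $\bK$.
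\end{theorem}

\begin{theorem} \label{th:2}
Let $X$ be a finite type Weinstein manifold of dimension $2n \geq 12$, and $m \geq 1$ an integer. Then $X$ is almost symplectomorphic to a finite type Liouville manifold $\tilde X$ with these properties. If $m = 0$ in $\bK$, then $\SH^*(\tilde X) = 0$. If $m \neq 0$ in $\bK$, then $\SH^*(\tilde X) = 0$ exactly when $\SH^*(X) = 0$.
\end{theorem}

For Theorem \ref{th:1}, we put zigzags into the attaching spheres, and then displace the skeleton of $\tilde X \times T^*S^1$ from itself by an explicit Hamiltonian isotopy. The reason why this can be done is that a certain loop in a plane curve encloses positive area. Floer theory enters only through the K\"unneth formula and the fact that displaceability implies vanishing. That proof is complete by the end of Section \ref{sec:zigzag}.

Theorem \ref{th:2}, proved in Section \ref{sec:primes}, comes from replacing $S^1$ by other parameter spaces. It uses spectral invariants and the $s$-cobordism theorem in addition. We do not claim that the manifold obtained there is Weinstein, so the complexity bound of \cite[Corollary 1.5]{AS} is not reproved.

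\subsection{Sources}
Stabilizing attaching spheres goes back to Eliashberg \cite{El}. Multiplying by $T^*S^1$ is the device of \cite{MS}, whose argument is the closest to ours. That a moving zigzag produces a positive loop of Legendrians was observed by Colin-Ferrand-Pushkar \cite{CFP} (see also \cite{Liu}); Lemma \ref{th:loop} is a local form of their idea. In Section \ref{sec:primes}, the discs associated to Moore spaces are those of \cite{AS}, and the plan of removing them and attaching flexible handles is that of \cite{LS}. Lemma \ref{th:vanish} was suggested by the exchange of factors in \cite{LST}. Lemma \ref{th:heavy} is a version of the known relation between symplectic cohomology and heaviness \cite{BK,Ma,MSV}. What appears to be new is the explicit displacement, and the use of Proposition \ref{th:compare} in place of Fukaya categories.

\section{Notions and standard facts}

\subsection{Skeleta and handles} \label{subsec:handles}
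All Liouville manifolds $Y$ will be of finite type. We write $\lambda$ for the primitive, $Z$ for the Liouville field, and $\mu^s$ for its flow. The \emph{skeleton} consists of the points with bounded forward orbit. It is compact, and $\mu^{-s}$ eventually takes any compact set into any neighbourhood of it. The completion of a Liouville domain $W$ is written as $\hat W$, and its skeleton as $\Sigma_W$.

A critical handle is modelled on $(q,p) \in \bR^{2n}$, with $\omega = dp \wedge dq$ and $Z = 2p\,\partial_p - q\,\partial_q$. Attach such handles to $W$ along a link $\Lambda \subset \partial W$ of parametrized Legendrian spheres, and complete the result to $Y$. The skeleton $\Sigma$ of $Y$ is the union of $\Sigma_W$ and the cores. Each core is the stable manifold of the centre of a handle, and consists of the disc $\{p = 0\}$ together with the cone over its boundary in $(0,1] \times \partial W = W \setminus \Sigma_W$. If $C$ is the union of the completed cocores $\{q = 0\}$, then
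\begin{equation} \label{eq:complement}
Y \setminus C = \bigcup_s \mu^s(W) = \hat W.
\end{equation}
Up to deformation, every finite type Weinstein manifold arises in this way from a subcritical domain $W$ \cite[Chapters 11--12]{CE}. In that case, $\Sigma_W$ is a finite union of submanifolds of dimension less than $n$.

\subsection{Symplectic cohomology}
The following facts hold over any field $\bK$.

\begin{property}[{\cite[Section 13]{Ri}, \cite[Theorem 9.11]{CO}}] \label{th:displace}
If the skeleton of $Y$ is displaced from itself by a compactly supported Hamiltonian diffeomorphism, then $\SH^*(Y) = 0$.
\end{property}

The references assume that a Liouville domain is displaced in its completion. This is equivalent, since $\mu^{-s}$ shrinks the domain to the skeleton.

\begin{property}[\cite{Oa}] \label{th:kunneth}
$\SH^*(Y \times T^*S^1) \cong \SH^*(Y) \otimes \SH^*(T^*S^1)$, and the last factor is nonzero.
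\end{property}

\subsection{Families} \label{subsec:families}
Our sign convention for Hamiltonian flows is $\dot q = -\partial_p H$, $\dot p = \partial_q H$. Let $N$ be a manifold, regarded as the zero-section of $T^*N$, which has coordinates $(y,\eta)$. A \emph{family} on $Y$ consists of a function $g: N \rightarrow \bR$ with compact critical set, and of time-dependent Hamiltonians $H_y$ on $Y$, which are smooth in $y$ and compactly supported in $Y \times N$. Let $\Phi$ be the time one map of $H_y + g(y)$ on $Y \times T^*N$. It preserves $y$, and defines a correspondence
\begin{equation}
\Gamma = \{(x,x') \in Y \times Y \;:\; \Phi(x,y,0) = (x',y,0) \text{ for some } y\}.
\end{equation}
Only a compact set of $y$ can occur here, so $\Gamma$ takes compact sets to compact sets. For $A, A' \subset Y$,
\begin{equation} \label{eq:disjoint}
\Gamma(A) \cap A' = \emptyset \quad \Longleftrightarrow \quad \Phi(A \times N) \cap (A' \times N) = \emptyset.
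\end{equation}
The map $\Phi^{-1}$ comes from a family with function $-g$. If $N$ is closed, we may also compose $\Phi$ on either side with compactly supported Hamiltonian diffeomorphisms of $Y$.

\subsection{The almost symplectic type} \label{subsec:almost}
To attach a critical handle in the almost symplectic sense, one only needs an embedded sphere whose tangent spaces, together with an outward vector field, span Lagrangian planes. The construction works with parameters.

Now suppose that two Legendrian links are joined by a Legendrian regular homotopy, which can be approximated in $C^1$, relative to its endpoints, by smooth isotopies. Along a close approximation, the relevant planes are nearly Lagrangian. A $C^0$-small deformation of $\omega$, trivial at both endpoints, makes them Lagrangian. Hence, attaching handles along the two links gives almost symplectomorphic manifolds.

\section{Altering the attaching spheres} \label{sec:zigzag}

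\subsection{Two curls}
Choose a smooth even function $\beta$ with support $[-2,2]$, such that $\beta' < 0$ on $(0,2)$. Consider the immersed plane curve
\begin{equation} \label{eq:curl}
t \longmapsto (u,\xi) = (t^3 - t, \beta(t)).
\end{equation}
It follows the $u$-axis outside $|u| \leq 6$, and has a single loop, given by $|t| \leq 1$. Let $\xi_{\min}(u)$ and $\xi_{\max}(u)$ be the extreme values of $\xi$ over $u$, and let $\tau$ be the integral of $\xi\,du$ along the curve. The graph of $\xi_{\min}$ is the part $|t| \geq 1$. Therefore,
\begin{equation} \label{eq:area}
\int_{-6}^6 \xi_{\min}\,du - \tau = -\int_{-1}^1 \beta(t)(3t^2-1)\,dt = \int_{-1}^1 \beta'(t)(t^3-t)\,dt > 0.
\end{equation}

Further to the right on the axis, insert a second copy of this curl, reflected by $\xi \mapsto -\xi$. The resulting curve has rotation number zero and $\int \xi\,du = 0$. Setting $dz = \xi\,du$ lifts it to a Legendrian curve $\sigma_1$ in $(u,\xi,z)$-space, which agrees with the axis outside a compact set. The lift is embedded, because both loops have nonzero area. Its front has two zigzags.

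By the Whitney-Graustein theorem, our plane curve is joined to the axis by a compactly supported regular homotopy. We can keep $\int \xi\,du = 0$ throughout by adding a bump further along. This gives a compactly supported Legendrian regular homotopy $\sigma_s$ from the axis $\sigma_0$ to $\sigma_1$.

Let $W$ be any Liouville domain of dimension $2n \geq 6$, and $\Lambda \subset \partial W$ a link of Legendrian spheres. On each component choose a Darboux chart
\begin{equation}
\{(x,\xi,z) \;:\; x \in B,\ |\xi| < c,\ |z| < c\},
\end{equation}
where $B \subset \bR^{n-1}$ is a ball, the contact form is $\xi\,dx - dz$, and $\Lambda = \{\xi = 0,\ z = 0\}$. We use the same $B$ and $c$ for all components. Everything below is done identically and simultaneously in all the charts.

Let $P \cong S^1 \times S^{n-3}$ be the boundary of a tubular neighbourhood of a circle in $B$. Fix a closed collar $I \times P \subset B$, with coordinate $u \in I$. After a rescaling $(u,\xi,z) \mapsto (au,a'\xi,aa'z)$, which we omit from the notation, we may replace the part of $\Lambda$ over the collar by
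\begin{equation}
\sigma_s \times P \subset J^1(I) \times T^*P,
\end{equation}
in such a way that the change takes place over the interior of the collar, and within $|\xi|, |z| < c/3$. For $s = 1$ we get a new Legendrian link $\tilde\Lambda$.

\begin{lemma} \label{th:almost}
Attaching handles to $W$ along $\Lambda$ and along $\tilde\Lambda$ gives almost symplectomorphic manifolds.
\end{lemma}

\begin{proof}
Take a nowhere zero one-form $\nu$ on $P$. Take also a function $f$ of the curve parameter, vanishing near the ends, which is injective on an interval containing the parameters of all double points of all the $\sigma_s$. For $\epsilon > 0$, the maps
\[
(t,w) \longmapsto \big(\sigma_s(t),\ \epsilon s(1-s) f(t) \nu_w\big) \in J^1(I) \times T^*P
\]
are embeddings for all $s \in [0,1]$. As $\epsilon \rightarrow 0$ they converge in $C^1$ to our Legendrian regular homotopy, so Section \ref{subsec:almost} applies.
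\end{proof}

\subsection{A loop along which the action increases}
Over the chart, the Liouville form on $(0,1) \times \partial W$ is
\begin{equation}
r(\xi\,dx - dz) = p\,dq - d(rz), \qquad q = (x,r), \quad p = (r\xi,z).
\end{equation}
This identifies an open subset of $W$ with a neighbourhood of the zero-section in $T^*Q$, where $Q = B \times (0,1)$. Let $L \subset T^*Q$ be the cone over $\tilde\Lambda$. It is the graph of the differential of the multivalued function $r\,z(x)$, and equals the zero-section away from $I \times P \times (0,1)$.

\begin{lemma} \label{th:loop}
There are a smooth loop $\gamma: S^1 \rightarrow B \times (0,\frac12)$ and a function $g: S^1 \rightarrow \bR$ such that
\[
\langle p, \gamma'(y) \rangle + g'(y) > 0 \quad \text{whenever } (\gamma(y),p) \in L.
\]
\end{lemma}

\begin{proof}
Fix a point of $P$. In the corresponding $(u,r)$-plane, let $\gamma$ go clockwise around the rectangle $[-6,6] \times [r_1,r_2]$, slowing to a stop at the corners. Here $0 < r_1 < r_2 < \frac12$. Let $\phi(y)$ be the minimum of $\langle p,\gamma'(y) \rangle = r\xi\,u' + z\,r'$ over the points of $L$ above $\gamma(y)$. The top, right, bottom and left sides contribute to $\int \phi$ the amounts
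\[
r_2 \int \xi_{\min}\,du, \qquad \tau(r_1 - r_2), \qquad -r_1 \int \xi_{\max}\,du, \qquad 0.
\]
By \eqref{eq:area}, their sum is positive if $r_1/r_2$ is small. Since $\phi$ is bounded and lower semicontinuous, there is then a smooth function $\phi_0 < \phi$ with $\int \phi_0 = 0$. Take $g' = -\phi_0$.
\end{proof}

\subsection{Displacement}
Let $Y$ be the completion of the result of attaching handles to $W$ along $\tilde\Lambda$. As before, $\Sigma$ is its skeleton, and $C$ the union of the cocores.

\begin{proposition} \label{th:main}
There is a family on $Y$, with $N = S^1$, such that $\Gamma(\Sigma) \cap C = \emptyset$.
\end{proposition}

\begin{proof}
We bring the cocore into the chart, flatten $L$, and then move $L$ around the loop $\gamma$.

\emph{Moving the cocore.} Pick $b \in B \times (0,\frac12)$ not lying over the collar $I \times P$. Viewed as a point of $L$, it belongs to a core, and its Liouville trajectory leads to the centre of the handle. Slide the centre back to $b$ by an isotopy of the core, supported near that arc. Lift the isotopy to a Weinstein neighbourhood, and cut it off in the fibres. This gives a Hamiltonian diffeomorphism $\chi$ which preserves $\Sigma$ and is supported near the arc. The closed set $C' = \chi(C)$ meets $\Sigma$ only in the points $b$, one for each handle. It also avoids the part of the chart over $I \times P \times (0,1)$.

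\emph{Flattening.} Choose a cutoff function $\kappa$ on $Q$, with compact support $Q_0 \subset B \times (0,\frac12)$, which is $1$ near the convex hull of $b$ and $\gamma$. For small $\epsilon > 0$, choose a diffeomorphism $\rho$ of $(0,1)$ which is the identity near the ends, satisfies $\rho(r) \leq r$ and $\rho' \leq 3$, and equals $\epsilon r$ for all values of $r$ that occur in $Q_0$. Deform $r\,z(x)$ linearly to $\rho(r) z(x)$. This deforms $L$ through its pullbacks by diffeomorphisms of $Q$, and by the bounds on $\rho$, it stays inside the chart. The deformation is induced by a Hamiltonian isotopy with compact support over $I \times P \times (0,1)$. The image $\Sigma_\epsilon$ of $\Sigma$ therefore still meets $C'$ only in the points $b$. Over $Q_0$, it equals $\{(q,\epsilon p) : (q,p) \in L\}$.

\emph{Going around the loop.} Let $h_y$ be the time one map of the vector field $v_y = \kappa \cdot (\gamma(y) - b)$ on $Q$. Then $h_y(b) = \gamma(y)$. By Lemma \ref{th:loop} and compactness, $b$ has a neighbourhood $Q_1$, independent of $\epsilon$, such that
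\begin{equation} \label{eq:positive}
\langle p, \partial_y h_y(q) \rangle + g'(y) > 0 \quad \text{whenever } q \in Q_1 \text{ and } (h_y(q),p) \in L.
\end{equation}
Apply to $\Sigma_\epsilon \times S^1$ the family $\langle p, v_y(q) \rangle + \epsilon g(y)$, with the first term cut off outside a fixed neighbourhood of the zero-section. For small $\epsilon$ the cutoff is irrelevant. The effect over $Q_0$ is to replace the multivalued function $\epsilon F(q) = \epsilon r z(x)$ by $\epsilon F(h_y(q)) + \epsilon g(y)$. So that part of the image consists of the points
\begin{equation} \label{eq:image}
\big(q,\ \epsilon\, Dh_y(q)^* p;\ \ y,\ \epsilon \langle p, \partial_y h_y(q) \rangle + \epsilon g'(y) \big), \qquad (h_y(q),p) \in L.
\end{equation}
The rest of $\Sigma_\epsilon$ does not move in $Y$, and so remains disjoint from $C'$.

In \eqref{eq:image}, the second entry is $O(\epsilon)$. The set $C'$ is closed, and meets the zero-section over $Q_0$ only at $b$. Hence, for small $\epsilon$, a point \eqref{eq:image} lying over $C'$ must have $q \in Q_1$. It then has $\eta > 0$ by \eqref{eq:positive}. Thus, the image of $\Sigma_\epsilon \times S^1$ misses $C' \times S^1$. The required family is the composition of the flattening, the family just described, and $\chi^{-1}$.
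\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
Present $X$ as in Section \ref{subsec:handles}, with $W$ subcritical, and let $\tilde X = Y$ be obtained by using $\tilde\Lambda$ instead of $\Lambda$. This is Weinstein, and almost symplectomorphic to $X$ by Lemma \ref{th:almost}.

The sets $\Sigma$ and $\Sigma_W$ are finite unions of submanifolds of dimension at most $n$ and $n-1$, respectively. By Sard's theorem, there is a compactly supported Hamiltonian diffeomorphism $\psi$ with $\psi(\Sigma) \cap \Sigma_W = \emptyset$.

Take the family from Proposition \ref{th:main}. By \eqref{eq:complement}, $\Gamma(\Sigma)$ is a compact subset of $\hat W$. For large $s$, the map $\mu^{-s}$ takes it so close to $\Sigma_W$ that it misses $\psi(\Sigma)$. Since $\Sigma$ is invariant under the Liouville flow, the Hamiltonian diffeomorphism $\psi_s = \mu^s \psi \mu^{-s}$ then satisfies $\Gamma(\Sigma) \cap \psi_s(\Sigma) = \emptyset$. By \eqref{eq:disjoint}, $(\psi_s \times \mathrm{id})^{-1} \circ \Phi$ displaces $\Sigma \times S^1$ from itself, and we can cut it off to have compact support.

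Now $\Sigma \times S^1$ is the skeleton of $\tilde X \times T^*S^1$. Properties \ref{th:displace} and \ref{th:kunneth} show that $\SH^*(\tilde X) = 0$.
\end{proof}

\section{Selecting the characteristic} \label{sec:primes}

\subsection{Comparing subdomains}
A \emph{subdomain} of $Y$ will mean a compact $W \subset Y$ which is a Liouville domain for some primitive $\lambda + dk$, with $k$ compactly supported. The Liouville flow of that primitive embeds $\hat W$ into $Y$. Restriction is a unital ring homomorphism \cite{Vi,Ri}, so
\begin{equation} \label{eq:viterbo}
\SH^*(Y) = 0 \quad \Longrightarrow \quad \SH^*(W) = 0.
\end{equation}

For a compactly supported Hamiltonian $H$ on $Y$, let $c(H)$ be the spectral invariant of the unit over $\bK$ (see \cite{FS}; coherent orientations give the version over any field). We normalize the action so that $H$ enters with a plus sign. Then $c$ is monotone, $1$-Lipschitz for the $C^0$ norm, subadditive under concatenation, invariant under homotopies of Hamiltonian paths with fixed endpoints, and $c(0) = 0$. A \emph{bump function} is a compactly supported $f: Y \rightarrow [0,1]$. Following \cite{EP}, we set
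\[
\zeta(f) = \lim_{t \rightarrow \infty} c(tf)/t = \inf_{t > 0} c(tf)/t \leq 1.
\]

\begin{lemma} \label{th:heavy}
Let $W$ be a subdomain. If $\SH^*(W) \neq 0$, every bump function equal to $1$ near $\Sigma_W$ has $\zeta = 1$. If $\SH^*(W) = 0$, then for each compact $A \subset \hat W$ there is a bump function equal to $1$ near $A$ which has $\zeta < 1$.
\end{lemma}

\begin{proof}
Let $a > 1$ not be a Reeb period of $\partial W$. Choose $\delta \in (0,1)$ so that no period lies in $[a-\delta,a]$, and $\epsilon > 0$ with $a\epsilon < \delta/2$. Let $f$ be a smoothing of the function which is $1$ on $\{r \leq \epsilon\} \subset W$, is $0$ outside $W$, and is linear in $r$ in between. Put $t = a(1-\epsilon)$.

Up to small errors, the one-periodic orbits of $tf$ in or near $\{r \leq \epsilon\}$ have action at least $t$. All others have action at most $a - \delta < t - \delta/2$. Quotient the Floer complex by the generators of action below $t - \delta/2$. This is how the restriction map is constructed \cite{Vi}, \cite[Section 5]{CO}: the quotient computes the Floer cohomology $\HF^*(W,a)$ of slope $a$ on $\hat W$, and the unit goes to the unit. The direct limit of these groups is $\SH^*(W)$. We conclude that $c(tf) \geq t - \delta/2$ exactly when the unit of $\HF^*(W,a)$ is nonzero.

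If $\SH^*(W) \neq 0$, that is the case for all $a$. Shrink $W$ by its Liouville flow until the given bump function is $1$ on it. Monotonicity then gives $\zeta = 1$. If $\SH^*(W) = 0$, the unit vanishes for some $a$, and so $\zeta(f) < 1$. Expanding $W$ by its Liouville flow rescales $a$ and $\delta$ without changing $\epsilon$. We can therefore arrange that $A \subset \{r < \epsilon/2\}$.
\end{proof}

Call a family \emph{essential} over $\bK$ if it has the following two properties. First, for some complete metric on $N$, $|\nabla g|$ has a positive lower bound outside a compact set. Second, for some rank one $\bK$-local system, the Morse homology $V = H_*(N,\{g \ll 0\})$ is nonzero. Families with $N = S^1$ are always essential.

\begin{proposition} \label{th:compare}
Let $W_1$ and $W_2$ be subdomains of $Y$. Suppose that some essential family satisfies $\Gamma(\Sigma_{W_1}) \subset \hat W_2$. Then $\SH^*(W_2) = 0$ implies $\SH^*(W_1) = 0$.
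\end{proposition}

\begin{proof}
By Lemma \ref{th:heavy}, there is a bump function $f_2$ equal to $1$ near $\Gamma(\Sigma_{W_1})$, with $\zeta(f_2) < 1$. Let $f_1$ be a bump function equal to $1$ near $\Sigma_{W_1}$, and supported so close to that set that
\begin{equation} \label{eq:f1f2}
f_1(x) \leq f_2(x') \quad \text{for all } (x,x') \in \Gamma.
\end{equation}
It is enough to prove $\zeta(f_1) \leq \zeta(f_2)$.

Consider Hamiltonians $G = (G_y)_{y \in N}$ which are supported in a compact subset of $Y$, and independent of $y$ outside a compact subset of $N$. On pairs consisting of a loop in $Y$ and a point $y \in N$, take the functional given by the action of $G_y$ plus $g(y)$. After the usual small perturbation, this has a filtered Floer homology \cite[Section 3]{BO}, which we twist by the local system. In that reference $N$ is closed. Here, the $N$-component of a trajectory is a gradient line of $g$ outside a compact set, so the energy bounds its length there, and compactness still holds.

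If $G$ is independent of $y$, the equations decouple, and the complex is the filtered tensor product of the Floer complex of $G$ and the Morse complex of $g$. By continuation, the homology is $H^*(Y) \otimes V$ for every $G$. Fix $0 \neq v \in V$, and let $c_v(G)$ be the spectral invariant of $1 \otimes v$. It is $1$-Lipschitz in $G$. Since $\bK$ is a field, it equals $c(G) + c_v(0)$ when $G$ is independent of $y$.

Let $G^t$ be the concatenation of $tf_1$, $H_y$ and $-tf_2$. At a critical point of its functional, the middle part of the orbit joins two points $(x,x') \in \Gamma$. The $t$-derivative of the functional there is $f_1(x) - f_2(x')$, which is nonpositive by \eqref{eq:f1f2}. It follows that
\begin{equation} \label{eq:monotone}
c_v(G^t) \leq c_v(G^0).
\end{equation}
Indeed, after a small generic perturbation, the critical points over a bounded $t$-interval form a compact one-manifold, on which that derivative is at most any given $\epsilon > 0$. For almost every $t$, the critical values nearby form finitely many smooth branches, of slope at most $\epsilon$. The Lipschitz function $c_v(G^t)$ takes its values on these branches, so its derivative is at most $\epsilon$ almost everywhere.

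Removing $H_y$ changes each side of \eqref{eq:monotone} by at most $\max|H|$. Hence, the concatenation of $tf_1$ and $-tf_2$ has $c \leq 2\max|H|$. Subadditivity gives $c(tf_1) \leq c(tf_2) + 2\max|H|$. Divide by $t$, and let $t \rightarrow \infty$.
\end{proof}

\subsection{Removing discs}
Take $X$ and $m$ as in Theorem \ref{th:2}. Present $X$ as in Section \ref{subsec:handles}, with subcritical part $X_0$, skeleton $\Sigma$ and cocores $C$. The skeleton of $X_0$ is displaceable for dimension reasons, so $\SH^*(X_0) = 0$ by Property \ref{th:displace}.

Regard a neighbourhood of each cocore as part of its cotangent bundle, with $p$ as the base variable. Lift a radial diffeomorphism of the cocore which takes $|p|$ to $|p|^{1/4}$ for $|p| \geq 1$. In the new coordinates, $Z = \frac12(q\,\partial_q + p\,\partial_p)$ for $|p| \geq 1$. Rescaling $q$ preserves $Z$, and multiplies $\lambda$ by a constant. We may therefore assume that the coordinates are valid on
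\begin{equation} \label{eq:region}
\{|q| \leq R'(1+|p|)\},
\end{equation}
with $R'$ as large as we like. This region meets $\Sigma$ in $\{p = 0\}$, and $C$ in $\{q = 0\}$. The constructions below are made in the model space $\bR^{2n}$, and depend only on $n$ and $m$. We choose $R'$ last, so that they fit into \eqref{eq:region}, and carry them out in all handles at once.

Since $n \geq 6$, the Moore space $S^1 \cup_m D^2$ embeds into $S^{n-1}$. Take a function on the sphere which has $0$ as a regular value, and whose nonpositive set $U$ is a regular neighbourhood of the Moore space. Extend it to a Morse function $g$ on $\bR^n$, homogeneous of degree two for $|q| \geq 1$. Then $|dg|$ grows linearly at infinity. The integral Morse homology of $g$ is $\tilde H_{*-1}(U)$, which is $\bZ/m$ in a single degree. By duality, the same description holds for $-g$. Set
\begin{equation}
D = \{p = dg(q)\}.
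\end{equation}
This is a Lagrangian plane, tangent to $Z$ outside a compact set.

By the Lagrangian and Legendrian neighbourhood theorems, a neighbourhood of $D$ is symplectomorphic to a neighbourhood of a standard completed cocore, in a way which matches the primitives outside a compact set. The difference of the primitives has a potential vanishing on the (connected) end. Cutting that off gives a compactly supported function $k$, such that $\lambda + dk$ has the standard handle form near $D$.

Now take a large Liouville domain in $X$, and remove a thin standard handle around each copy of $D$. What remains, with its corners rounded, is a subdomain $W$ for $\lambda + dk$. From now on, $D$ stands for the union of all the copies. By construction, $\hat W = X \setminus D$, and up to deformation, $X$ is recovered by attaching critical handles to $W$.

\begin{lemma} \label{th:vanish}
If $m = 0$ in $\bK$, then $\SH^*(W) = 0$.
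\end{lemma}

\begin{proof}
Choose $R \geq 1$ so that $k$ is supported in $\{|p| < R\}$. All points of $\Omega = \{|p| \geq R,\ |q| \leq R'|p|\}$ flow to infinity. Hence $\Sigma_W$ misses $D \cup \Omega$.

Let $\kappa(p)$ be a cutoff function, equal to $1$ for $|p| \leq R$ and to $0$ for $|p| \geq 2R$. Let $j: \bR^n \rightarrow \bR^n$ be a compactly supported map with $\|Dj\| \leq 1$, which is the identity near $\{|dg| \leq 2R\}$. Consider the family, with $N = \bR^n$, given by
\[
S(p,y) = g(y) - \kappa(p) \langle p, j(y) \rangle.
\]
The second term is to be cut off in $q$, outside the region swept out by $C$. We have
\[
\Gamma(C) = \{(-\partial_p S, p) \;:\; \partial_y S = 0\}.
\]
The equation $\partial_y S = 0$ forces $|dg(y)| \leq 2R$, so that $j$ is the identity near $y$. For $|p| \leq R$, we then get $p = dg(y)$ and $q = y$, which is a point of $D$. For $|p| \geq R$ we get a point of $\Omega$, provided that $R'$ is large, because $\partial_p S$ is bounded.

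Thus $\Gamma(C)$ misses $\Sigma_W$. In other words, the inverse family takes $\Sigma_W$ into $X \setminus C = \hat X_0$. Its function is $-g$, whose Morse homology over $\bK$ is nonzero because $m = 0$ in $\bK$. Apply Proposition \ref{th:compare} with $W_1 = W$ and $W_2 = X_0$.
\end{proof}

\begin{lemma} \label{th:survive}
If $m \neq 0$ in $\bK$ and $\SH^*(W) = 0$, then $\SH^*(X) = 0$.
\end{lemma}

\begin{proof}
To $[0,1] \times S^1 \times S^7$, attach a trivial $3$-handle. Then attach a $4$-handle, so that the relative handle complex over $\bZ[\pi_1] = \bZ[\theta^{\pm 1}]$ has differential $1 - m\theta$. Adding cylindrical ends gives a manifold $N$ with a proper Morse function $\tilde g$, which has two critical points and is linear on the ends. For the local system $\theta = 1/m \in \bK$, its Morse homology is nonzero.

Consider $G(q,y) = \tilde g(y) - g(q)$ on $\bR^n \times N$. Its Morse complex over $\bZ[\theta^{\pm 1}]$ is the tensor product of those of $\tilde g$ and $-g$. This is acyclic, since $1 - m\theta$ acts as the identity on $(\bZ/m)[\theta^{\pm 1}]$. All critical points have index and coindex at least $3$, so the regular level sets are connected and have fundamental group $\bZ$. The Whitehead group of $\bZ$ is trivial. By the $s$-cobordism theorem \cite{Ke}, all critical points can be cancelled. The noncompactness of the level sets does not interfere: $|\nabla G|$ is bounded below at infinity, so the gradient flow gives a product structure outside a compact set, and the finitely many handle moves in the proof are compactly supported. We obtain a compactly supported function $e(q,y)$ such that $G + e$ has no critical points.

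Take the essential family $e(q,y) + \tilde g(y)$, with $e$ cut off at large $|p|$. In the region \eqref{eq:region}, it takes $\Sigma \times N$ to
\[
\{p = \partial_q e,\ \eta = \partial_y(e + \tilde g)\}.
\]
A point of this set with $p = dg(q)$ and $\eta = 0$ would be a critical point of $G + e$. Hence $\Gamma(\Sigma) \subset X \setminus D = \hat W$. Apply Proposition \ref{th:compare} with $\hat W_1 = X$ and $W_2 = W$.
\end{proof}

\subsection{Restoring the topology}
It remains to put the handles back, this time with zigzags.

\begin{proof}[Proof of Theorem \ref{th:2}]
Let $\Lambda \subset \partial W$ be the link along which one attaches handles to recover $X$. Attach them along $\tilde\Lambda$ instead, and complete the result to $\tilde X$. This does not depend on $\bK$, and is almost symplectomorphic to $X$ by Lemma \ref{th:almost}.

By Proposition \ref{th:main} and \eqref{eq:complement}, a family with $N = S^1$ takes the skeleton of $\tilde X$ into $\hat W$. Together with Proposition \ref{th:compare} and \eqref{eq:viterbo}, this shows that $\SH^*(\tilde X) = 0$ exactly when $\SH^*(W) = 0$. If $m = 0$ in $\bK$, the latter holds by Lemma \ref{th:vanish}. Otherwise, it is equivalent to $\SH^*(X) = 0$, by Lemma \ref{th:survive} and \eqref{eq:viterbo}.
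\end{proof}

\end{document}
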